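\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}
\title{Analytic twists of modular forms without stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peyrot's theorem that Fourier coefficients of Maass forms do not correlate with analytic trace functions, with the same power saving of $1/8-\epsilon$. The proof uses one Voronoi summation and the first and second derivative tests. It needs no delta symbol, no Poisson summation and no stationary phase expansion.
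\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns sums of Fourier coefficients of a Maass form against the analytic trace functions of Peyrot \cite{Pey}, which are archimedean counterparts of the trace functions of Fouvry, Kowalski and Michel \cite{FKM}. We deduce the main theorem of \cite{Pey} from a mean square estimate for short sums with a \emph{linear} phase.

\subsection{Setup}
Fix a Hecke--Maass cusp form $f$ for $\mathrm{SL}_2(\Z)$ with Laplace eigenvalue $1/4+t_f^2$. The number $t_f$ is real and non-zero \cite[Chapter 11]{Iwa}. The normalized Fourier coefficients $\rho_f(n)$ satisfy, for $x\geq1$, the Rankin--Selberg bound
\begin{equation}\label{rs}
\sum_{0<|n|\leq x}|\rho_f(n)|^2\ll x
\end{equation}
and the estimate
\begin{equation}\label{wilton}
\sum_{1\leq n\leq x}\rho_f(n)\ll x^{1/2+\epsilon}
\end{equation}
(see \cite[Theorems 3.2 and 8.1]{Iwa} and \cite{JV}). We recall the class of twists from \cite[Definition 2]{Pey}. All derivatives in it are taken with respect to $\nu$.

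\begin{defn}\label{trace}
Smooth functions $K_t:\R_{>0}\to\C$ form a family of analytic trace functions if there are constants $0<c_1<c_2$, and functions $M_t$ analytic in a fixed vertical strip meeting $\Re(s)>0$, with the following properties on each line $\Re(s)=\sigma$ of the strip.
\begin{enumerate}[1.]
\item For $x>0$ there is a convergent integral representation
\begin{equation}\label{mellin}
K_t(x)=\frac1{2\pi}\int_\R M_t(\sigma+i\nu)x^{-\sigma-i\nu}\dd\nu.
\end{equation}
\item One has $M_t=g_te(f_t)$, with an amplitude $g_t$ and a real phase $f_t$ such that
\begin{align}
g_t^{(j)}(\sigma+i\nu)&\ll_j|\nu|^{\sigma-1/2-j}&&(j\geq0),\label{condg}\\
f_t^{(j)}(\sigma+i\nu)&\ll_{j,\epsilon}|\nu|^{1+\epsilon-j}&&(j\geq2,\ |\nu|\geq1),\label{condf}
\end{align}
and such that the following hold for $x\in[t,2t]$.
\begin{enumerate}[(a)]
\item If $|\nu|\leq c_1t$ or $|\nu|\geq c_2t$, then
\begin{equation}\label{condone}
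\Big|f_t'(\sigma+i\nu)-\frac{\log x}{2\pi}\Big|\gg1.
\end{equation}
\item If $c_1t\leq|\nu|\leq c_2t$, then \eqref{condone} holds or $|f_t''(\sigma+i\nu)|\gg|\nu|^{-1}$.
\item If $c_1t\leq|\nu|\leq c_2t$, then
\begin{equation}\label{condad}
\Big|f_t''(\sigma+i\nu)-\frac1{2\pi\nu}\Big|\gg|\nu|^{-1}.
\end{equation}
\end{enumerate}
\end{enumerate}
\end{defn}

\begin{rmk}
In \cite{Pey} the bound \eqref{condf} is printed at the end of clause (b), for all $j\geq0$. It is applied outside the range $|\nu|\asymp t$ as well, in the proof of the localization lemma of \cite[Section 3]{Pey}. We have therefore listed it as a general condition.
\end{rmk}

Let $V$ be smooth and supported in $[1,2]$, with $V^{(j)}\ll_j1$, and put
$$S(t):=\sum_n\rho_f(n)K_t(n)V\Big(\frac nt\Big).$$
The result we prove is \cite[Theorem 1]{Pey}.

\begin{thm}[Peyrot]\label{main}
Let $(K_t)$ be a family of analytic trace functions. For $t\geq2$ and every $\epsilon>0$,
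$$S(t)\ll_{f,\epsilon}t^{1-1/8+\epsilon}.$$
\end{thm}

\begin{rmk}
Our proof uses only one line $\Re(s)=\sigma>0$. It uses neither clause (b) nor the analyticity of $M_t$.
\end{rmk}

The proof in \cite{Pey} follows Munshi's form of the circle method \cite{Mun}. It involves Voronoi summation, Poisson summation before and after Cauchy's inequality, several stationary phase expansions, and a four-dimensional oscillatory integral.

For explicit twists $e(t\varphi(n/t))$ with $|\varphi''|\gg1$, the better exponent $5/6$ is known, in two ways. Jutila's method \cite{Jut} (see also \cite{Hux,BMN}, and \cite{Meu} for Maass forms) combines a Farey dissection with Voronoi summation and a saddle point evaluation of the transformed integrals. The Bessel delta method of Aggarwal, Holowinsky, Lin and Qi \cite{AHLQ}, extended to Maass forms by Fan and Sun \cite{FS}, is shorter. Like Aggarwal's treatment of $n^{-it}$ in \cite{Agg}, it uses a delta identity, Voronoi summation, two Poisson summations, and estimates for the resulting oscillatory integrals. To apply either method to $K_t$, one would first have to extract a phase from \eqref{mellin} by stationary phase. We aim only at the exponent $7/8$ of Theorem \ref{main}, and show that it can be reached without evaluating any of these integrals.

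The arithmetic input is the following estimate, in which $K_t$ does not appear. Throughout the paper,
$$R:=t^{1/2}.$$

\begin{defn}\label{bump}
A \emph{bump} is a smooth function $w:\R\to\C$, supported in $[R,2R]$, for which there is a \emph{centre} $X\in[R/2,2R]$ with
\begin{equation}\label{bumpbound}
|w^{(j)}(u)|\leq(1+|u-X|)^{-3}\qquad(0\leq j\leq3).
\end{equation}
For $\alpha\in\R/\Z$ we put
$$\cA(\alpha):=\sup_{w\ \mathrm{bump}}\Big|\sum_{n\geq1}\rho_f(n)e(\alpha n)w(\sqrt n)\Big|.$$
\end{defn}

Thus $\cA(\alpha)$ measures the largest smooth sum of length about $t^{1/2}$ located anywhere in the range $n\asymp t$. Let $\cF$ be the set of reduced fractions $a/q$ modulo $1$ with $R\leq q\leq2R$. It has at most $4t$ elements, and their mutual distances are at least $1/(4t)$.

\begin{prop}\label{meansquare}
We have
$$\sum_{a/q\in\cF}\cA(a/q)^2\ll_f t^{7/4}\log t.$$
\end{prop}

Mean squares of such short sums over the location, for a fixed fraction, have been studied by Ernvall-Hyt\"onen \cite{EH} among others. Here the average is over the fractions, and each fraction may have its own location.

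\subsection{Outline of proof of Theorem 1}
We cut the integral \eqref{mellin} smoothly at the points $\nu=\pm k^2$. On each piece the phase $f_t$ is essentially linear. As a result, each of the $O(R)$ pieces that matter has the shape $e(\alpha_kn)w_k(\sqrt n)$, where $w_k$ is a bump up to a factor $t^\epsilon$. Condition \eqref{condad} says that the frequencies $\alpha_k$ are spaced about $1/R$ apart or more. A bump can absorb a change of $1/R$ in the frequency, so for \emph{every} prime $q\in[R,2R]$ we may round the $\alpha_k$ to fractions with denominator $q$. Averaging over $q$ reduces Theorem \ref{main} to Proposition \ref{meansquare}.

In the variable $\sqrt n$, the Voronoi transform of a bump is essentially its Fourier transform. The sum attached to $a/q$ thus becomes, roughly,
$$t^{-1/4}\sum_{m\ll t}\rho_f(m)\,e\Big(-\frac{\bar am}q\pm\frac{2X}q\sqrt m\Big).$$
About the coefficient $2X/q$ we know only that it is bounded. This is enough, because the large sieve inequality tolerates such a perturbation at the cost of a factor $t^{1/4}\log t$.

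The plan of cutting into pieces, twisting by rationals, applying Voronoi summation and ending with a large sieve is Jutila's, as presented in \cite{Hux,BMN}. The use of a redundant family of moduli in place of a Farey dissection goes back to \cite{Jut2}, and averages over large primes are used in \cite{AHLS,Agg,AHLQ}. Decomposition into wave packets is a standard tool of harmonic analysis \cite{CF}. The simplification here comes from taking pieces so short that no oscillation remains in the weight, and then discarding all information about their positions.

\subsection{Notations}
We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\Z$, and $\bar a$ for the inverse of $a$ modulo $q$. The family $(K_t)$ and the function $V$ are fixed data. Implied constants may depend on $f$, on $\epsilon$, and on the constants in the hypotheses on $(K_t)$ and $V$, but never on $t$. The value of $\epsilon$ may change from line to line.

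\section{Exponential sums}
We use the two classical derivative tests \cite[Theorems 2.1 and 2.2]{GK}. Let $h$ be a smooth real function on an interval $I$ of length at most $M$, where $M\geq1$, and let $\lambda>0$.
\begin{itemize}
\item (Kusmin--Landau) If $h'$ is monotone and $\|h'\|\geq\lambda$ on $I$, then $\sum_{m\in I}e(h(m))\ll\lambda^{-1}$.
\item (van der Corput) If $|h''|\asymp\lambda$ on $I$, then $\sum_{m\in I}e(h(m))\ll M\lambda^{1/2}+\lambda^{-1/2}$.
\end{itemize}

\begin{lemma}\label{vdc}
Let $M\geq1$, let $I\subset[M,2M]$ be an interval, and let $\theta,c$ be real with $\theta\notin\Z$ and $|c|\leq8$. Then
$$\sum_{m\in I}e(\theta m+c\sqrt m)\ll\frac{M^{1/4}}{\|\theta\|}.$$
\end{lemma}
\begin{proof}
Put $h(y)=\theta y+c\sqrt y$. If $|c|\leq\|\theta\|\sqrt M$, then $\|h'\|\geq\|\theta\|/2$ on $I$, and the first test gives $O(\|\theta\|^{-1})$. Otherwise the second test, with $\lambda=|c|M^{-3/2}$, bounds the sum by a constant times
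\[
|c|^{1/2}M^{1/4}\Big(1+\frac{\sqrt M}{|c|}\Big)\ll\frac{M^{1/4}}{\|\theta\|}.\qedhere
\]
\end{proof}

We deduce a large sieve inequality by the duality argument of Hal\'asz, Montgomery and Bombieri (see \cite[Chapter 1]{Mon}). It is a discrete relative of Carleson's maximal estimate for the Schr\"odinger equation \cite{Car}.

\begin{lemma}\label{sieve}
Let $M\geq1$ and $0<\delta\leq1/2$. Let $\theta_r$ be real numbers with $\|\theta_r-\theta_s\|\geq\delta$ for $r\neq s$. For each $r$, let $\beta_r\in[-4,4]$ and let $I_r\subset[M,2M]$ be an interval. Then for any complex numbers $b_m$,
$$\sum_r\Big|\sum_{m\in I_r}b_me(\theta_rm+\beta_r\sqrt m)\Big|^2\ll\Big(M+\frac{M^{1/4}}{\delta}\log\frac1\delta\Big)\sum_{M\leq m\leq2M}|b_m|^2.$$
\end{lemma}
\begin{proof}
Let $T_r$ be the inner sum, $T=\sum_r|T_r|^2$ and $B=\sum_m|b_m|^2$. Put $v_r(m)=e(\theta_rm+\beta_r\sqrt m)$ for $m\in I_r$, and $v_r(m)=0$ otherwise. Then $T=\sum_mb_m\sum_r\overline{T_r}v_r(m)$. By Cauchy's inequality and $2|T_rT_s|\leq|T_r|^2+|T_s|^2$,
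$$T^2\leq B\sum_{r,s}|T_rT_s|\,|\langle v_r,v_s\rangle|\leq BT\max_r\sum_s|\langle v_r,v_s\rangle|.$$
The term $s=r$ is $O(M)$. By Lemma \ref{vdc} on the intervals $I_r\cap I_s$, the other terms contribute
\[
\ll M^{1/4}\sum_{s\neq r}\frac1{\|\theta_r-\theta_s\|}\ll M^{1/4}\sum_{1\leq j\leq1/\delta}\frac1{j\delta}\ll\frac{M^{1/4}}\delta\log\frac1\delta.\qedhere
\]
\end{proof}

\section{Analysis of $K_t$}
Fix $\sigma>0$ in the strip of Definition \ref{trace}, and abbreviate $g(\nu)=g_t(\sigma+i\nu)$ and $\phi(\nu)=f_t(\sigma+i\nu)$. Choose an even smooth function $\chi\geq0$, supported in $[-1,1]$, with $\sum_{k\in\Z}\chi(y-k)=1$. For $k\in\Z$ put
$$\nu_k=k|k|,\qquad\chi_k(\nu)=\chi\big(\operatorname{sgn}(\nu)|\nu|^{1/2}-k\big),$$
and
$$K_{t,k}(x)=\frac1{2\pi}\int_\R\chi_k(\nu)g(\nu)e(\phi(\nu))x^{-\sigma-i\nu}\dd\nu,\qquad S_k=\sum_n\rho_f(n)K_{t,k}(n)V\Big(\frac nt\Big).$$
The cutoff $\sum_{|k|\leq N}\chi_k$ equals $1$ on $[-N^2,N^2]$ and has total variation $O(1)$. Letting $N\to\infty$ in the convergent integral \eqref{mellin}, we obtain $S(t)=\sum_kS_k$. For $|k|\geq2$ we define a centre and a frequency by
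$$X_k=\exp(\pi\phi'(\nu_k)),\qquad\alpha_k=-\frac{\nu_k}{2\pi X_k^2}.$$

\begin{lemma}\label{packet}
For $|k|\geq2$ and $u>0$ we have
$$K_{t,k}(u^2)=\Big(\frac{|k|}u\Big)^{2\sigma}u^{-2i\nu_k}\,\Phi_k\Big(|k|\log\frac u{X_k}\Big),$$
where $\Phi_k^{(j)}(y)\ll_{j,A,\epsilon}|k|^\epsilon(1+|y|)^{-A}$ for all $j,A\geq0$.
\end{lemma}
\begin{proof}
The substitution $\nu=\nu_k+|k|v$ gives the identity, with $\Phi_k(y)=\int G(v)e^{-2ivy}\dd v$, where
$$G(v)=\frac{|k|^{1-2\sigma}}{2\pi}(\chi_kg)(\nu_k+|k|v)\,e(P(v)),\qquad P(v)=\phi(\nu_k+|k|v)-|k|v\,\phi'(\nu_k).$$
Only the interval of $\nu$ with the sign of $k$ and $(|k|-1)^2\leq|\nu|\leq(|k|+1)^2$ matters. There $|v|\leq3$, $|\nu|\asymp k^2$ and $\chi_k^{(j)}\ll_j|k|^{-j}$. By \eqref{condg}, the factor in front of $e(P(v))$ is bounded, and so is each of its derivatives in $v$. By \eqref{condf}, $P^{(j)}\ll_j|k|^{2-j+\epsilon}$ for $j\geq2$. Since $P'(0)=0$, also $P'\ll|k|^\epsilon$. Hence $G^{(j)}\ll_{j,\epsilon}|k|^\epsilon$ for all $j$, and the bound for $\Phi_k^{(j)}$ follows by integration by parts.
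\end{proof}

Let $\cK$ be the set of integers $k$ such that
$$|k|>t^{1/8},\qquad c_1t<|\nu_k|<c_2t,\qquad R/2\leq X_k\leq2R.$$
For $k\in\cK$ we have $|k|\asymp R$ and $|\alpha_k|\asymp1$. We first dispose of the other indices.

\begin{lemma}\label{local}
We have $S(t)=\sum_{k\in\cK}S_k+O(t^{7/8+\epsilon})$.
\end{lemma}
\begin{proof}
By \eqref{wilton} and partial summation,
$$\sum_n\rho_f(n)n^{-\sigma-i\nu}V(n/t)\ll(1+|\nu|)t^{1/2-\sigma+\epsilon}.$$
So by \eqref{condg} the indices $|k|\leq t^{1/8}$ contribute
$$\ll t^{1/2-\sigma+\epsilon}\int_{|\nu|\leq4t^{1/4}}|\nu|^{\sigma-1/2}(1+|\nu|)\dd\nu\ll t^{7/8+\epsilon}.$$
Now let $|k|>t^{1/8}$, $k\notin\cK$ and $u\in[R,\sqrt2R]$. Then $|\log(u/X_k)|\gg1$. This is clear if $X_k\notin[R/2,2R]$, and otherwise it is \eqref{condone} with $\nu=\nu_k$ and $x=u^2$. Lemma \ref{packet} with $A$ large gives $K_{t,k}(u^2)\ll|k|^{-9}$, so $S_k\ll t|k|^{-9}$ by \eqref{rs}. These terms sum to $O(1)$.
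\end{proof}

Each remaining piece is a bump times an additive character.

\begin{lemma}\label{linear}
If $k\in\cK$ and $|\alpha-\alpha_k|\leq1/R$, then $S_k\ll t^\epsilon\cA(\alpha)$.
\end{lemma}
\begin{proof}
Write $X=X_k$. By Lemma \ref{packet}, $S_k=\sum_n\rho_f(n)e(\alpha n)w(\sqrt n)$, where
$$w(u)=\Big(\frac{|k|}u\Big)^{2\sigma}V\Big(\frac{u^2}t\Big)\cdot\Phi_k(\ell(u))\cdot e^{-ih(u)},$$
with $\ell(u)=|k|\log(u/X)$ and $h(u)=2\nu_k\log u+2\pi\alpha u^2$. This function is supported in $[R,2R]$. On that interval we bound the derivatives of orders $0$ to $3$ of the three factors.

For the first factor they are $O(1)$. For the second they are $O(t^\epsilon(1+|u-X|)^{-6})$, because $|\ell(u)|\asymp|u-X|$ and $\ell',\ell'',\ell'''\ll1$. For the third they are $O((1+|u-X|)^3)$, because $h'',h'''\ll1$ and, by the definition of $\alpha_k$,
$$h'(u)=\frac{2\nu_k(X^2-u^2)}{uX^2}+4\pi(\alpha-\alpha_k)u\ll1+|u-X|.$$
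So $w$ is $O(t^\epsilon)$ times a bump with centre $X$.
\end{proof}

We now round the frequencies. This is the only place where \eqref{condad} is used.

\begin{lemma}\label{round}
For every prime $q\in[R,2R]$ we have
$$\sum_{k\in\cK}|S_k|\ll t^\epsilon\sum_{a=1}^{q-1}\cA(a/q).$$
\end{lemma}
\begin{proof}
We have $\log|2\pi\alpha_k|=L(\nu_k)$, where $L(\nu)=\log|\nu|-2\pi\phi'(\nu)$. Condition \eqref{condad} says that $|L'(\nu)|\gg1/t$ for $c_1t\leq|\nu|\leq c_2t$. Let $k,k'\in\cK$ have the same sign. Since $|\alpha_k|,|\alpha_{k'}|\asymp1$, the mean value theorem gives
\begin{equation}\label{spacing}
|\alpha_k-\alpha_{k'}|\gg|L(\nu_k)-L(\nu_{k'})|\gg\frac{|k^2-k'^2|}t\gg\frac{|k-k'|}R.
\end{equation}
Of two consecutive integers at least one is prime to $q$. So for each $k\in\cK$ there is an integer $a_k$ prime to $q$ with $|a_k/q-\alpha_k|\leq1/q\leq1/R$, and $S_k\ll t^\epsilon\cA(a_k/q)$ by Lemma \ref{linear}. By \eqref{spacing}, each integer occurs $O(1)$ times among the $a_k$. As $a_k\ll q$, so does each residue class modulo $q$.
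\end{proof}

\section{Proof of Theorem 1}
We first prove Proposition \ref{meansquare}, and then combine it with Lemmas \ref{local} and \ref{round}.

\subsection{Summation formula}
We quote the Voronoi formula from \cite[Theorem A.4]{KMV}.

\begin{lemma}\label{voronoi}
Let $(a,q)=1$ and let $F$ be smooth with compact support in $(0,\infty)$. Then
$$\sum_{n\geq1}\rho_f(n)e\Big(\frac{an}q\Big)F(n)=\frac1q\sum_{\eta=\pm1}\sum_{m\geq1}\rho_f(\eta m)e\Big(-\frac{\eta\bar am}q\Big)\int_0^\infty F(x)B_\eta\Big(\frac{\sqrt{mx}}q\Big)\dd x,$$
where, in terms of the Bessel functions $\mathrm J$ and $\mathrm K$,
\begin{align*}
B_1(z)&=-\frac\pi{\sin(\pi it_f)}\big(\mathrm J_{2it_f}(4\pi z)-\mathrm J_{-2it_f}(4\pi z)\big),\\
B_{-1}(z)&=4\cosh(\pi t_f)\,\mathrm K_{2it_f}(4\pi z).
\end{align*}
\end{lemma}

All we need about the two kernels is that each can be written, for all $z>0$, as
\begin{equation}\label{bessel}
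B_\eta(z)=e(2z)W_+(z)+e(-2z)W_-(z),\qquad W_\pm^{(j)}(z)\ll_jz^{-1/2-j}.
\end{equation}
For $z\geq1$ this is Hankel's representation of $\mathrm J$ \cite[\S7.2]{Wat}, while $\mathrm K$ and its derivatives decay exponentially and can be absorbed in $W_+$. For $z\leq2$ the power series give $z^jB_\eta^{(j)}(z)\ll_j1$, since $t_f$ is real and non-zero, so we may take $W_-=0$. A smooth partition of unity joins the two ranges.

Let $a/q\in\cF$ and let $w$ be a bump with centre $X$. We apply Lemma \ref{voronoi} with $F(x)=w(\sqrt x)$, put $x=u^2$, and insert \eqref{bessel}. This expresses $\sum_n\rho_f(n)e(an/q)w(\sqrt n)$ as a sum of four terms, one for each choice of $\eta$ and $\pm$, of the form
\begin{equation}\label{dual}
D(a/q)=\frac1q\sum_{m\geq1}\rho_f(\eta m)\,e\Big(-\frac{\eta\bar a}qm\pm\frac{2X}q\sqrt m\Big)\psi\Big(\frac{\sqrt m}q\Big),
\end{equation}
where
$$\psi(\xi)=\int_\R2uW_\pm(u\xi)\,w(u)\,e(\pm2(u-X)\xi)\dd u.$$

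\subsection{Analysis of the integral}
The phase in $\psi$ is linear, so integration by parts suffices.

\begin{lemma}\label{psi}
Uniformly in the bump $w$ and in $\xi>0$,
$$|\psi(\xi)|+\xi|\psi'(\xi)|\ll(R/\xi)^{1/2}(1+\xi)^{-2}.$$
\end{lemma}
\begin{proof}
By \eqref{bessel}, the function $u\mapsto uW_\pm(u\xi)$ and its first three derivatives are $O((R/\xi)^{1/2})$ on $[R,2R]$. By \eqref{bumpbound}, the functions $w(u)$ and $(u-X)w(u)$ and their first three derivatives have $L^1$ norm $O(1)$. Estimating trivially if $\xi\leq1$, and integrating by parts three times if $\xi>1$, we get
$$\psi(\xi)\ll(R/\xi)^{1/2}(1+\xi)^{-3}.$$
Next, $\xi\psi'(\xi)$ is a sum of two integrals of the same form. In the first, $W_\pm(z)$ is replaced by $zW_\pm'(z)$, which obeys the same bounds. In the second, $w(u)$ is replaced by $\pm4\pi i\xi(u-X)w(u)$. The same estimate therefore holds with an extra factor $1+\xi$.
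\end{proof}

In particular, the series \eqref{dual} converges absolutely, by \eqref{rs}.

\subsection{Application of the large sieve}
\begin{proof}[Proof of Proposition \ref{meansquare}]
Choose an arbitrary bump for each $a/q\in\cF$, so that $X$ and $\psi$ now depend on $a/q$. Fix $\eta$ and the sign $\pm$. It suffices to show that
\begin{equation}\label{goal}
\sum_{a/q\in\cF}|D(a/q)|^2\ll t^{7/4}\log t,
\end{equation}
uniformly in these choices.

For $M=1,2,4,\dots$, let $D_M(a/q)$ be the part of \eqref{dual} with $M\leq m<2M$. In this range $\sqrt m/q\asymp(M/t)^{1/2}$. By Lemma \ref{psi}, both the maximum and the total variation of $y\mapsto q^{-1}\psi(\sqrt y/q)$ on $[M,2M]$ are $O(M^{-1/4}(1+M/t)^{-1})$. Partial summation gives
$$D_M(a/q)\ll\frac{M^{-1/4}}{1+M/t}\,\Big|\sum_{m\in I}\rho_f(\eta m)\,e\Big(-\frac{\eta\bar a}qm\pm\frac{2X}q\sqrt m\Big)\Big|$$
for some interval $I\subset[M,2M]$ depending on $a/q$.

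The map $a/q\mapsto-\eta\bar a/q$ permutes $\cF$, and $2X/q\leq4$. So Lemma \ref{sieve} applies with $\delta=1/(4t)$. Together with \eqref{rs}, it yields
$$\Big(\sum_{a/q\in\cF}|D_M(a/q)|^2\Big)^{1/2}\ll\frac{M^{1/4}(M+M^{1/4}t\log t)^{1/2}}{1+M/t}\leq\frac{M^{3/4}+M^{3/8}(t\log t)^{1/2}}{1+M/t}.$$
Summed over the powers of two, the right side is $O(t^{7/8}(\log t)^{1/2})$, since the ranges $M\leq t$ and $M>t$ are each bounded by geometric series dominated by $M\asymp t$. The triangle inequality in $\ell^2(\cF)$ now gives \eqref{goal}.
\end{proof}

\subsection{Conclusion}
There are $\gg R/\log t$ primes $q$ in $[R,2R]$. We average Lemma \ref{round} over them, and apply Cauchy's inequality and Proposition \ref{meansquare}:
$$\sum_{k\in\cK}|S_k|\ll\frac{t^\epsilon}R\sum_{a/q\in\cF}\cA(a/q)\ll\frac{t^\epsilon}R\,t^{1/2}\big(t^{7/4}\log t\big)^{1/2}\ll t^{7/8+\epsilon}.$$
By Lemma \ref{local}, this proves Theorem \ref{main}.\qed

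\end{document}
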